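# Mass quenches in quantum link models: a uniform large-spin bound and the renormalization of the continuum limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum link models replace the gauge field of lattice QED by spins of length $S$. Simulating a field theory with them requires the limits $S\to\infty$ and $a\to0$, where $a$ is the lattice spacing. Halimeh *et al.* [Quantum **6**, 878 (2022)] gave numerical evidence that both limits can be reached after a mass quench in $1+1$D. Here we treat that quench rigorously, in infinite volume and at any gauge coupling. We prove that local observables differ from their Wilson–Kogut–Susskind values by $O(\sqrt{\log(1/a)}/aS)$, so that the two limits can be taken together. We then show that renormalizing the chiral condensate at the initial time, as suggested there, leaves a logarithmic divergence that never relaxes. Subtracting instead the free condensate of the *final* mass gives a function that is bounded in every $L^p$ norm in time, $p<\infty$, uniformly in $a$ and $S$. It has continuum limits along subsequences, and these have a short-time logarithm whose coefficient does not depend on the coupling.

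## 1 Introduction

Quantum simulators now follow lattice gauge theories through far-from-equilibrium evolution [3,4]. Many of them implement a quantum link model (QLM) [2], which keeps gauge invariance exact with finitely many states per link. Their data describe a field theory only after an extrapolation in the link spin and the lattice spacing.

For the $1+1$D $\mathrm U(1)$ QLM, this extrapolation was studied numerically in equilibrium [5] and after a reversal of the fermion mass [1]. Reference [1] found rapid convergence in $S$ at fixed $a$. It also suggested that the chiral condensate needs to be renormalized only at $t=0$, conjectured that its large response to the quench is transient, and left its long-time fate open. A recent numerical study develops error estimates for real-time continuum extrapolations in the massless model [6].

Existing analytic results address different questions. Bounds and estimates for a hard electric cutoff appear in Refs. [7,8]. The latest bounds [9,10] concern pure gauge theory in a finite box and a finite energy window. A QLM, however, modifies every hopping amplitude, and a sudden mass quench injects an energy density that diverges as $a\to0$. Rigorous ultraviolet renormalization is available for Euclidean lattice QED$_2$ with a massive vector field [11]. Out of equilibrium, counterterms that follow the instantaneous mass are known for free fermions [12] and at one loop [13,14]. We know of no nonperturbative result of this kind for the quench of Ref. [1].

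In this work we prove such a result, together with a large-spin bound that is uniform in the volume. The main tools are a lower bound on the renormalized energy density and a scale-by-scale removal of the pairs created by the quench. Section 2 sets up the model. Sections 3 and 4 treat the limits $S\to\infty$ and $a\to0$, and Sec. 5 concludes. Appendix A proves the energy bound, and Appendix B shows that ground states satisfy our hypothesis on the initial state.

## 2 Model and quench protocol

### 2.1 Hamiltonian

We take the Hamiltonian of Ref. [1], before its particle-hole transformation, on the infinite chain and with $J=1$:

$$
H^S=-\frac{1}{2a\sqrt{S(S+1)}}\sum_j\big(\sigma_j^+s_j^+\sigma_{j+1}^-+\text{H.c.}\big)+\frac\mu2\sum_j(-1)^j\sigma^z_j+\frac{g^2a}{2}\sum_jE_j^2 .
$$

Here $E_j=s^z_j$ lives on the link $(j,j+1)$. Gauss's law is

$$
E_j-E_{j-1}=\tfrac12\big[\sigma_j^z+(-1)^j\big]-q(-1)^j ,
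$$

with a fixed integer $q$. Reference [1] uses $q=0,1,2$.

We quench the mass from $\mu_i\neq0$ to an arbitrary $\mu_f$, at any $g>0$. Put $\lambda=\log(1/a)$. Throughout, $a$ is sufficiently small and

$$
a^2S^2\ge\lambda . \tag{1}
$$

The spin may be integer, half-integer or infinite. Constants in $\lesssim$ depend only on $g,\mu_i,\mu_f,q$ and the constant $C_0$ below. They never depend on $a$, $S$ or time.

We embed each link in a rotor with $E_j\in S+\mathbb Z$ and unitary raising operator $U_j$. The normalized spin operator becomes $U_jf(E_j)$, where

$$
f(E)=\Big[1-\frac{E(E+1)}{S(S+1)}\Big]_+^{1/2}.
$$

The subspace $|E_j|\le S$ is invariant. After a Jordan–Wigner transformation, write

$$
\Gamma(\kappa)=\sum_{x,y}\kappa(x,y)\,c_x^\dagger U_{xy}c_y ,
$$

where $U_{xy}$ is the Wilson line, and abbreviate $\Gamma(|u\rangle\langle v|)=c^\dagger(u)c(v)$. Absorbing the Wilson lines into the fermions shows that these operators obey the algebra of ordinary bilinears. Also $[E_j,\Gamma(\kappa)]=\Gamma([\theta_j,\kappa])$, with $\theta_j=\mathbb 1_{x\le j}$. Up to a constant,

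$$
H^S=\Gamma(T+\mu\beta)+V+W,\qquad V=\frac{g^2a}2\sum_jE_j^2,\qquad W=\sum_jw_j .
$$

Here $(Tu)(x)=-\frac{i}{2a}[u(x+1)-u(x-1)]$, $\beta=(-1)^x$, and

$$
w_j=-\frac i{2a}c_j^\dagger U_j\big[f(E_j)-1\big]c_{j+1}+\text{H.c.}
$$

The Wilson–Kogut–Susskind (WKS) Hamiltonian $H^\infty$ has $W=0$.

Let $y_j=\min\{1,(1+E_j^2)/S^2\}$. We have $|1-f(E_j)|\lesssim y_j$, and a unit shift of $E_j$ changes $y_j$ by a bounded factor. Hence

$$
w_j=a^{-1}y_j^{1/2}\,\tilde w_j\,y_j^{1/2},\qquad\|\tilde w_j\|\lesssim1. \tag{2}
$$

We use the Lieb–Robinson bound for arbitrary on-site terms and nearest-neighbor terms of norm $O(1/a)$ [16]. It gives the infinite-volume dynamics and a numerical constant $v\geq1$ with the following property, where distances are in physical units.

**(LR)** Let $O$ be supported within distance $\ell\ge1$ of the origin, and let $0\le t\le\ell$. Altering or deleting Hamiltonian terms beyond distance $v\ell$ changes $O(t)$ by $\lesssim\|O\|e^{-2\ell/a}$.

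### 2.2 Renormalized energy and initial states

A *periodic state* $\rho$ obeys Gauss's law, is invariant under translation by two sites, and has finite $\rho(E_j^2)$. We write $\|X\|_\rho=\rho(X^\dagger X)^{1/2}$, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. The one-body density matrix $\gamma$ is defined by $\rho(\Gamma(\kappa))=\operatorname{Tr}\kappa\gamma$.

Periodic one-body operators are $2\times2$ matrices over $|k|\le\pi/2a$. Their trace per unit length is $\int_k\operatorname{tr}$, where $\int_k=\int dk/2\pi$. With $\hat k=\sin(ak)/a$,

$$
h_\mu=T+\mu\beta=\hat k\sigma_1+\mu\sigma_3,\qquad\omega_\mu=\sqrt{\hat k^2+\mu^2},\qquad P_\mu=\tfrac12\big(1-h_\mu/\omega_\mu\big).
$$

Subscripts $i,f$ stand for $\mu_i,\mu_f$. We measure excitations of the Dirac sea by

$$
\nu_\mu(k)=\|(1-P_\mu)\gamma^{1/2}\|_2^2+\|P_\mu(1-\gamma)^{1/2}\|_2^2,\qquad \bar\nu=\int_k\nu_i,
$$

$$
\mathcal K_\mu=\int_k\omega_\mu\nu_\mu=\int_k\operatorname{tr}h_\mu(\gamma-P_\mu).
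$$

Since $\gamma^2\le\gamma$, we have $\|\gamma-P_\mu\|_2^2\le\nu_\mu\le2$. By the triangle inequality,

$$
\text{replacing }P_\mu\text{ by a projection }P'\text{ changes }\nu_\mu^{1/2}\text{ by at most }\|P_\mu-P'\|_2 . \tag{3}
$$

Together with $\omega_\mu\gtrsim|k|$ and $\|P_i-P_f\|_2\lesssim\min(1,|k|^{-1})$, this gives

$$
\bar\nu\lesssim1+\mathcal K_\mu^{1/2}\quad(\mu=\mu_i,\mu_f),\qquad\mathcal K_f\lesssim\mathcal K_i+\lambda. \tag{4}
$$

Next we resolve the electric field by scales. Let $\ell_n=2^na$, fix $N$ by $\frac12<\ell_N\le1$, and put $\lambda_n=1+N-n$. Define

$$
\bar E_{n,j}=2^{-n}\sum_{i=j}^{j+2^n-1}E_i,\qquad B_{n,j}=\tfrac12\big(\bar E_{n,j+2^n}-\bar E_{n,j}\big).
$$

These satisfy the Haar identity

$$
\tfrac12\big(\bar E_{n,j}^2+\bar E_{n,j+2^n}^2\big)=\bar E_{n+1,j}^2+B_{n,j}^2. \tag{5}
$$

By Gauss's law, $B_{n,j}=\Gamma(\zeta_{n,j})+\text{const}$. Here $\zeta_{n,j}$ is the tent function of height $\frac12$ supported in $j<x<j+2^{n+1}$.

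Let $e_n$, $b_n$ and $s_n$ be the averages over $j=0,1$ of $\rho(\bar E_{n,j}^2)$, $\rho(B_{n,j}^2)$ and $\|(1-P_i)\zeta_{n,j}P_i\|_2^2$, respectively. Thus $e_n=e_{n+1}+b_n$, and $s_n$ is the variance of $B_{n,j}$ in the free sea. The renormalized energy density is

$$
\mathcal F_\mu=\mathcal K_\mu+\frac{g^2}2\mathcal V+C_1,\qquad\mathcal V=e_0-\sum_{n<N}s_n .
$$

**Lemma 1.** *For a large enough constant $C_1$, every periodic state satisfies, for $\mu=\mu_i,\mu_f$ and $n\le N$,*

$$
b_n\le e_n\lesssim|\mathcal V|+\bar\nu^{1/2}+\lambda_n,\qquad 1+\mathcal K_\mu+|\mathcal V|+\bar\nu\lesssim\mathcal F_\mu .
$$

The proof is in Appendix A.

Up to a state-independent constant, the energy density of $H^S$ is $\mathcal F_\mu+\bar w$, where $\bar w$ is the density of $W$. Equations (1), (2) and Lemma 1 give

$$
|\bar w|\lesssim\frac{1+e_0}{a^2S^2}\lesssim1+\frac{\mathcal F_\mu}{\lambda}. \tag{6}
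$$

The operator $E_j(t)-E_j$ is bounded, so $e_0$ stays finite and the local continuity equation conserves the energy density. For small $a$ we therefore have

$$
\mathcal F_f(t)\lesssim\mathcal F_f(0)\quad\text{for all }t. \tag{7}
$$

We call a periodic state *low-energy* if $\mathcal F_i\le C_0$. By (4), such a state has $\mathcal F_f\lesssim\lambda$.

**Lemma 2.** *There is a $C_0$, independent of $a$ and $S$, such that every periodic spin-$S$ state minimizing the energy density of $H^S$ at mass $\mu_i$ is low-energy.*

The proof is in Appendix B. It assumes neither a gap nor a unique ground state. From now on the initial state $\rho$ is any low-energy state, and it evolves at mass $\mu_f$.

## 3 Wilson–Kogut–Susskind limit $S\to\infty$

**Theorem 1.** *Let $\ell\ge1+t+a\log S$, and let $O$ be a bounded gauge-invariant observable supported within distance $\ell$ of the origin. The evolutions of $\rho$ under $H^S$ and $H^\infty$ satisfy*

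$$
\big|\langle O\rangle^S_t-\langle O\rangle_t^\infty\big|\lesssim\|O\|\,\ell\,\frac{\sqrt{\log(1/a)}}{aS}.
$$

*Proof.* Let $I$ be the set of links within distance $v\ell$ of the origin, and set

$$
H'=H^\infty+\sum_{j\in I}w_j,\qquad H''=H^\infty+\sum_{j\in I+L\mathbb Z}w_j,
$$

where $L$ is an even integer close to $4v^2\ell/a$. Note that $e^{-2\ell/a}\le S^{-2}$.

Evolve $\rho$ with $H''$ and average over the $L/2$ translations by two sites. The result is a periodic state. Estimate (6) also bounds the density of any periodic subset of the $w_j$, so (7) applies and gives $e_0\lesssim\lambda$ at all times. Hence, under $H''$,

$$
\sum_{j\in I}\langle y_j\rangle_s\le\frac{L(1+e_0)}{S^2}\lesssim\frac{\ell\lambda}{aS^2},\qquad0\le s\le t. \tag{8}
$$

The same argument proves (8) under $H^\infty$. The Hamiltonians $H'$ and $H''$ agree within distance $v^2\ell$, so (LR) transfers (8) to $H'$.

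Now run $H'$ and $H^\infty$ in a large box, starting from one purification of $\rho$. Call the evolved vectors $\psi'$ and $\psi^\infty$. By (2), (8) and the Cauchy–Schwarz inequality, as the box grows,

$$
\Big|\frac d{ds}\langle\psi^\infty|\psi'\rangle\Big|\le\sum_{j\in I}|\langle\psi^\infty|w_j|\psi'\rangle|\lesssim\frac{\ell\lambda}{a^2S^2}.
$$

Thus $\|\psi'(t)-\psi^\infty(t)\|^2\lesssim t\ell\lambda/(aS)^2$. Finally, by (LR), replacing $H'$ with $H^S$ changes $\langle O\rangle_t$ by $\lesssim\|O\|S^{-2}$. ∎

For comparison, the elementary bound $\|E_j(t)-E_j\|\lesssim t/a$ and Duhamel's formula would require $S\gg a^{-2}$.

We expect the threshold $S\gg\sqrt\lambda/a$ to be optimal up to the logarithm. Expanding $f$ and replacing the hopping by its vacuum value shifts $g^2$ by $1/(\pi a^2S^2)$. This remark is heuristic and is not used below.

## 4 Continuum limit $a\to0$

In the normalization of Ref. [1], with $n(t)$ the mean occupation in the particle-hole-transformed picture, the bare condensate is

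$$
\Sigma_{\rm bare}(t)=\frac1a\Big[\frac12-n(t)\Big]=-\int_k\operatorname{tr}\beta\gamma_t .
$$

Its free vacuum value [15] is

$$
\Sigma_0(\mu)=\int_k\frac\mu{\omega_\mu}=\frac\mu\pi\log\frac1a+O(1).
$$

Reference [1] subtracts $\Sigma_0(\mu_i)$. We instead define

$$
\Sigma(t)=\Sigma_{\rm bare}(t)-\Sigma_0(\mu_f).
$$

**Theorem 2.** *Let $\rho$ be low-energy, let (1) hold, and let $2\le p<\infty$.*

*(a) For all $t\ge0$,*

$$
\|\Sigma\|_{L^p(t,t+1)}\le C_p\sqrt{\log\big(2+\min\{t,1/a\}\big)} .
$$

*(b) For $a\le\tau\le\frac12$,*

$$
\frac1\tau\int_0^\tau\Big|\Sigma(t)-\frac{\mu_i-\mu_f}{\pi}\log\frac1\tau\Big|^2dt\lesssim\log\frac1\tau .
$$

*(c) Every sequence of such quenches with $a\to0$ has a subsequence along which $\Sigma$ converges in $L^p(0,t_0)$ for all finite $p$ and $t_0$. If also $aS/\sqrt\lambda\to\infty$, then the functions $\Sigma$ produced by $H^S$ and by $H^\infty$ from the same initial state differ by $o(1)$ in these norms.*

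We first bound the effect of the interaction on a single bilinear. We then reduce to states whose energy does not diverge with the cutoff, and estimate the condensate one scale at a time.

### 4.1 Interaction bound

For $a\le R\le1$, let $\|u\|_R=\|e^{a|x|/R}u\|$.

**Lemma 3.** *Let $O=c^\dagger(u)c(u')$ with $\|u\|_R=\|u'\|_R=1$. In every periodic state,*

$$
|\rho([V,O])|\lesssim R\big(|\mathcal V|+\bar\nu^{1/2}+\log(2/R)\big)^{1/2},\qquad|\rho([W,O])|\lesssim R\,\frac{1+e_0}{a^2S^2}.
$$

*Proof.* Choose $n\le N$ with $R/2<\ell_n\le R$. Iterating (5) gives

$$
a\sum_jE_j^2=\sum_{m<n}\ell_{m+1}\sum_{j\in2^{m+1}\mathbb Z}B_{m,j}^2+\ell_n\sum_{j\in2^n\mathbb Z}\bar E_{n,j}^2 .
$$

For self-adjoint $A$ we have $|\rho([A^2,O])|\le2\|A\|_\rho\|[A,O]\|$.

At fixed $m$, the tents in this sum have disjoint supports. The Cauchy–Schwarz inequality with the exponential weight therefore gives

$$
\sum_j\|[B_{m,j},O]\|\le\sum_j\big(\|\zeta_{m,j}u\|+\|\zeta_{m,j}u'\|\big)\lesssim(R/\ell_m)^{1/2}.
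$$

Using $\theta_j$ for $j<0$ and $\theta_j-1$ for $j\ge0$ gives $\|[E_j,O]\|\lesssim e^{-a|j|/R}$. Altogether,

$$
|\rho([V,O])|\lesssim\sum_{m<n}(\ell_mR\,b_m)^{1/2}+R\,e_n^{1/2},
$$

and Lemma 1 yields the first bound.

For the second, let $O_j$ be $O$ with $u,u'$ restricted to the side of the sites $j,j+1$ that faces the origin. Then $O_j$ commutes with $w_j$, and $\|O-O_j\|\lesssim e^{-a|j|/R}$. A bilinear shifts $E_j$ by at most one, so $y_j^{1/2}(O-O_j)y_j^{-1/2}$ obeys the same norm bound, as does the corresponding expression for the adjoint. By (2),

$$
|\rho([w_j,O])|\lesssim a^{-1}\rho(y_j)\,e^{-a|j|/R}.
$$

Summing over $j$ finishes the proof. ∎

### 4.2 Removing the hard pairs

Define the filters

$$
F_n(k)=\prod_{m<n}\cos^2(\ell_mk),\qquad G_n=F_n-F_{n+1}\quad(n<N),\qquad G_N=F_N .
$$

They satisfy $\sum_{n\le N}G_n=1$. Since $F_n=[\sin(\ell_nk)/(2^n\sin ak)]^2$, we also have

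$$
F_n\lesssim\min\{1,(\ell_nk)^{-2}\},\qquad1-F_n\lesssim(\ell_nk)^2,\qquad G_n\lesssim\min\{(\ell_nk)^2,(\ell_nk)^{-2}\}\quad(n<N). \tag{9}
$$

In position space, $G_n=\sum_x|\varphi_{n,x}\rangle\langle\varphi_{n,x}|$. For $n<N$, the function $\varphi_{n,x}$ equals $2^{-n-1}$ on the $2^n$ sites $x,x+2,\dots$, and $-2^{-n-1}$ on the next $2^n$ sites of the same parity. For $n=N$ it equals $2^{-N}$ on the first $2^N$ such sites. In all cases $\|\varphi_{n,x}\|^2\le a/\ell_n$.

We split $\Sigma=\sum_{n\le N}X_n$, where

$$
X_n(t)=-\int_kG_n\operatorname{tr}\beta(\gamma_t-P_f)=\langle O_n\rangle_t+\text{const},
$$

$$
O_n=-\frac1{2a}\sum_{x=0,1}(-1)^xc^\dagger(\varphi_{n,x})c(\varphi_{n,x}).
$$

The operator $O_n$ has norm $\lesssim1/\ell_n$ and is supported within distance $5$ of the origin.

The next lemma uses a Bogoliubov rotation of the kind introduced to remove initial-time singularities in Refs. [13,14]. We use it only as a comparison state, with a different cutoff for each scale, in the spirit of Bourgain's high–low splitting [17].

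**Lemma 4.** *For each $\epsilon\in(0,1]$ there is a periodic state $\rho^\epsilon$ whose evolution satisfies, for all $t\ge0$ and $n\le N$,*

$$
\mathcal F_f(t)\lesssim\log\frac2{\max\{\epsilon,a\}},\qquad|X_n(t)-X_n^\epsilon(t)|\lesssim\frac{(1+t)\,\epsilon^{1/2}}{\ell_n}.
$$

*Here $X_n^\epsilon$ is $X_n$ computed from the initial state $\rho^\epsilon$.*

*Proof.* If $\epsilon<a$, take $\rho^\epsilon=\rho$. Otherwise choose $m\le N$ with $\epsilon/2<\ell_m\le\epsilon$. Put $\Delta=\mu_f-\mu_i$ and

$$
\alpha=\frac{i\Delta}2\beta T^{-1}(1-F_m)=\frac{i\Delta}2\sum_{n<m}\sum_x|\beta T^{-1}\varphi_{n,x}\rangle\langle\varphi_{n,x}| .
$$

For $n<N$, the function $\varphi_{n,x}$ has zero sum. Hence $T^{-1}\varphi_{n,x}$ is a tent of height $a$ on the other sublattice, within the same interval, and $\|T^{-1}\varphi_{n,x}\|\,\|\varphi_{n,x}\|\le a$. Thus $\alpha$ has range at most $2$. Its symbol is $-\Delta(1-F_m)\sigma_2/2\hat k$, so it is self-adjoint, and (9) gives $\int_k\|\alpha\|_2^2\lesssim\ell_m$.

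Let $\rho_s$ be $\rho$ evolved under $\Gamma(\alpha)$ for a time $s\in[0,1]$, and set $\rho^\epsilon=\rho_1$. Then $\gamma_s=e^{-is\alpha}\gamma e^{is\alpha}$. By (3), $\bar\nu\lesssim1$ along this flow.

*Kinetic energy.* For $|k|\ge1$, the angle of $h_\mu$ in the $(\sigma_1,\sigma_3)$ plane is $\mu/\hat k+O(|k|^{-3})$ modulo $\pi$. The flow increases this angle by $\Delta(1-F_m)/\hat k$. Hence

$$
\|e^{-i\alpha}P_ie^{i\alpha}-P_f\|_2\lesssim|k|^{-3}+F_m/|k| .
$$

Using (3) and $\omega_f\lesssim\omega_i$, we obtain

$$
\mathcal K_f(\rho_1)\lesssim\mathcal K_i(\rho)+1+\int_{|k|\ge1}\frac{F_m^2}{|k|}\,dk\lesssim\lambda_m .
$$

*Electric energy.* By periodicity, $\frac{g^2}{2}\,d\mathcal V/ds$ is the sum over $n<m$ and $x=0,1$ of the commutators of $V$ with the rank-one terms of $\Gamma(\alpha)$, divided by the cell length $2a$. Lemma 3 with $R=\ell_n$ gives

$$
\Big|\frac{d\mathcal V}{ds}\Big|\lesssim\sum_{n<m}\ell_n(|\mathcal V|+\lambda_n)^{1/2}\lesssim(1+|\mathcal V|)^{1/2}.
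$$

So $|\mathcal V|\lesssim1$ throughout the flow. Therefore $\mathcal F_f(\rho_1)\lesssim\lambda_m$, and (7) proves the first claim.

*Local closeness.* Let $O$ be gauge invariant and supported within distance $\ell\ge1$. Only the restriction $A$ of $\alpha$ to distance $\ell+3$ contributes to $[\Gamma(\alpha),O]$. It has $O(\ell/a)$ nonzero columns, each of squared norm $\lesssim a\ell_m$. Inequality (A2) of Appendix A then gives

$$
\Big|\frac d{ds}\rho_s(O)\Big|\le2\|O\|\,\|\Gamma(A)-\operatorname{Tr}P_iA\|_{\rho_s}\lesssim\ell\,\ell_m^{1/2}\|O\| .
$$

By (LR), $O_n(t)$ is such an observable with $\ell=v(5+t)$, up to an error $\lesssim e^{-2/a}\|O_n\|$. Since $e^{-2/a}\lesssim\ell_m^{1/2}$, the second claim follows. ∎

### 4.3 One scale of the condensate

**Lemma 5.** *Suppose an evolving periodic state has $\mathcal F_f\le F\lesssim\lambda$ at all times. Put $M=(F+\lambda_n)^{1/2}$. Then for $n\le N$ and $0\le s\le1$,*

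$$
|X_n(t)|\lesssim M,\qquad|X_n(t+s)-X_n(t)|\lesssim Ms/\ell_n . \tag{10}
$$

*For $n<N$ and $\ell_n\le R\le1$,*

$$
\Big(\frac1R\int_t^{t+R}|X_n|^2\Big)^{1/2}\lesssim M\Big[\Big(\frac{\ell_n}R\Big)^{1/4}+\frac{R^2}{\ell_n}\Big]. \tag{11}
$$

*Proof.* We drop the subscript $f$. For $n<N$,

$$
|X_n|\lesssim\int_kG_n\nu^{1/2}\le\Big(\mathcal K\int_kG_n^2/\omega\Big)^{1/2}\lesssim M .
$$

For $n=N$, use $\int_kF_N\lesssim1$.

Let $X_n^0(s)$ be the value obtained by replacing $\gamma_{t+s}$ with $e^{-ihs}\gamma_te^{ihs}$. Conjugating $h$ by the weight $e^{a|x|/R}$ changes it by $O(1/R)$ in norm. This is the Combes–Thomas argument [19], and it gives $\|e^{ihs}u\|_R\lesssim\|u\|_R$ for $|s|\le R$.

Now differentiate $\langle c^\dagger(u)c(u)\rangle_{t+s'}$ in $s'$, with $u=e^{ih(s-s')}\varphi_{n,x}$. The free terms cancel, leaving the commutator with $V+W$. Since $e_0\lesssim\lambda\le a^2S^2$, Lemma 3 gives

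$$
|X_n(t+s)-X_n^0(s)|\lesssim MsR/\ell_n,\qquad0\le s\le R,\quad\ell_n\le R\le1 . \tag{12}
$$

In the eigenbasis of $h$, the diagonal entries of $\beta$ are $\pm\mu/\omega$. Hence

$$
X_n^0(s)=d+\operatorname{Re}Y(s),\qquad Y(s)=\int_kG_n\,z(k)\,e^{-2i\omega s},
$$

with $|z|\lesssim\nu^{1/2}$ and $|d|\lesssim\int_kG_n\nu^{1/2}/\omega$. The Cauchy–Schwarz inequality and (9) give $|dY/ds|\lesssim\mathcal K^{1/2}/\ell_n$. Together with (12) at $R=1$, this proves (10).

For $n<N$ they also give $|d|\lesssim\ell_n\mathcal K^{1/2}$. It remains to average $Y$, which is a smoothing estimate of Kato type [18]. Bound the indicator of $[0,R]$ by $e^{1-|s|/R}$, whose Fourier transform is a Lorentzian. Then

$$
\frac1R\int_0^R|Y|^2ds\lesssim\int_k\int_{k'}\frac{(G_n|z|)(k)\,(G_n|z|)(k')}{1+R^2(\omega-\omega')^2}\lesssim\mathcal K\,\sup_{\Omega}\int_k\frac{G_n^2/\omega}{1+R^2(\omega-\Omega)^2}.
$$

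The last step is Schur's test, applied to the function $\omega^{1/2}|z|$.

Because $\big|\omega-|\hat k|\big|\le|\mu|$, we can estimate the set where $\omega$ lies in a window of width $1/R$ by using $\hat k$.

- In $|k|\le\pi/4a$, this set has measure $\lesssim1/R$, and $G_n^2/\omega\lesssim\ell_n$.
- In the rest of the zone, it has measure $\lesssim(aR)^{-1/2}$, and $G_n^2/\omega\lesssim\ell_n(a/\ell_n)^{1/2}$.

Summing over windows, the supremum is $\lesssim(\ell_n/R)^{1/2}$. With (12), this proves (11). ∎

### 4.4 Proof of Theorem 2

*(a)* For each $n$, apply Lemma 4 with $\epsilon=\ell_n^4/(2+t)^2$. On $(t,t+1)$ we then have $|X_n-X_n^\epsilon|\lesssim\ell_n$. Lemma 5 applies to $X_n^\epsilon$ with

$$
M^2\lesssim\lambda_n+\log\big(2+\min\{t,1/a\}\big).
$$

Cover the time interval by windows of length $R=\ell_n^{5/9}$. Then (11) gives $\|X_n^\epsilon\|_{L^2}\lesssim\ell_n^{1/9}M$; for $n=N$ this already follows from (10). Interpolating with the uniform bound in (10), we find

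$$
\|X_n\|_{L^p(t,t+1)}\lesssim\ell_n^{2/(9p)}\Big[\lambda_n+\log\big(2+\min\{t,1/a\}\big)\Big]^{1/2}. \tag{13}
$$

Since $\ell_n\le2^{n-N}$, the sum over $n$ converges uniformly in $N$.

*(b)* Choose $m$ with $\ell_m\le\tau<2\ell_m$.

For $n<m$, take $\epsilon=\ell_n^4$ and $R=\min\{\tau,\ell_n^{5/9}\}$. By (11), the root mean square of $X_n$ on $(0,\tau)$ is

$$
\lesssim\lambda_n^{1/2}\big[(\ell_n/\tau)^{1/4}+\ell_n^{1/9}\big].
$$

For $n\ge m$, take $\epsilon=\tau^4$. By (10), for $t\le\tau$,

$$
|X_n(t)-X_n(0)|\lesssim(\tau/\ell_n)\sqrt{\log(1/\tau)} .
$$

Each of these two families of bounds sums to $O(\sqrt{\log(1/\tau)})$. What remains is

$$
\sum_{n\ge m}X_n(0)=\int_kF_m\Big(\frac{\mu_i}{\omega_i}-\frac{\mu_f}{\omega_f}\Big)-\int_kF_m\operatorname{tr}\beta(\gamma_0-P_i).
$$

By (9), the first term is $\pi^{-1}(\mu_i-\mu_f)\log(1/\tau)+O(1)$. The second is

$$
\lesssim\Big(\mathcal K_i\int_kF_m^2/\omega_i\Big)^{1/2}\lesssim\sqrt{\log(1/\tau)} .
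$$

*(c)* Fix $t_0$ and $r=N-n$. By Lemma 4 and (10), $X_{N-r}$ lies uniformly within $O(\epsilon^{1/2})$ of a bounded Lipschitz function on $[0,t_0]$. The bounds on that function depend on $\epsilon$ and $r$, but not on $a$ or $S$. By the Arzelà–Ascoli theorem, the family of all $X_{N-r}$ is totally bounded in $C[0,t_0]$.

By (13), the sum over $r>r_0$ tends to zero in $L^p(0,t_0)$ as $r_0\to\infty$, uniformly in $a$ and $S$. The family of all $\Sigma$ is therefore relatively compact, and a diagonal argument covers all $p$ and $t_0$.

For the last claim, apply Theorem 1 to the finitely many operators $O_{N-r}$ with $r\le r_0$, whose norms are $\lesssim2^{r_0}$. Apply (13) to the rest, for both evolutions. ∎

### 4.5 Discussion and summary

Specialize to the quench $\mu\to-\mu$ of Ref. [1]. The quantity studied there is

$$
\Sigma_{\rm bare}(t)-\Sigma_0(\mu)=-\frac{2\mu}\pi\log\frac1a+\Sigma(t)+O(1).
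$$

Theorem 2 has three consequences for it.

1. **Renormalizing at the initial time is not sufficient.** On every fixed time window, the average of this quantity diverges as $-(2\mu/\pi)\log(1/a)$. The sign agrees with the large response reported in Ref. [1].
2. **The divergent response is not transient.** By (a), its average over $(t,t+1)$ is $-(2\mu/\pi)\log(1/a)+O(\sqrt{\log(1/a)})$, uniformly in $t$. The divergence survives even if the long-time limit is taken first.
3. **The corrected curves have a universal onset.** By (b), every continuum limit has average $(2\mu/\pi)\log(1/\tau)+O(\sqrt{\log(1/\tau)})$ on $(0,\tau)$. The coefficient does not depend on $g$, on $q$, or on whether $S$ is integer or half-integer. In particular, (a) is false for $p=\infty$.

## 5 Conclusion

We have proved that the infinite $1+1$D QLM reproduces WKS quench dynamics as $a\to0$ whenever $aS/\sqrt{\log(1/a)}\to\infty$. In the same regime, the chiral condensate has finite continuum limits once the counterterm of the final mass is subtracted. Both statements hold at every coupling and for the interacting ground state. Existing condensate data can be corrected by adding the known constant $\Sigma_0(\mu_i)-\Sigma_0(\mu_f)$.

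These results have limits. Convergence of the condensate is along subsequences and in $L^p$ in time. We have not shown that the limit is unique, or identified it with an independently constructed continuum theory. The constants are not evaluated, so the bounds do not certify a particular small spin such as $S=4$. The Loschmidt return rate is not a local observable and is not covered.

## Appendix A: Proof of Lemma 1

Write $P=P_i$ and $Q=1-P$, and let $\delta_y$ be the basis vector at site $y$. We extend $\rho$ to all polynomials in the fermions, with Wilson lines absorbed, by setting charged monomials to zero.

**Fluctuations of bilinears.** The following estimates are local versions of the number-operator bounds of Glimm and Jaffe [20]. By periodicity, each of

$$
\|c(Q\delta_y)\|_\rho^2,\qquad\|c^\dagger(P\delta_y)\|_\rho^2,\qquad\|(\gamma-P)\delta_y\|^2
$$

is at most $2a\bar\nu$. Define

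$$
[\![A]\!]=(2a\bar\nu)^{1/2}\sum_y\|A\delta_y\| .
$$

We have the expansions

$$
\Gamma(AQ)=\sum_yc^\dagger(A\delta_y)c(Q\delta_y),\qquad\Gamma(PA^\dagger)-\operatorname{Tr}PA^\dagger=-\sum_yc(A\delta_y)c^\dagger(P\delta_y).
$$

Since $\|c(u)\|=\|u\|$, it follows that

$$
\|\Gamma(AQ)\|_\rho,\quad\|\Gamma(PA^\dagger)-\operatorname{Tr}PA^\dagger\|_\rho,\quad|\operatorname{Tr}A(\gamma-P)|\ \le\ [\![A]\!]. \tag{A1}
$$

For a finitely supported self-adjoint $\kappa$, put $D=\Gamma(P\kappa Q)$. Then

$$
[D,D^\dagger]=\Gamma(P\kappa Q\kappa P)-\Gamma(Q\kappa P\kappa Q)\le\|Q\kappa P\|_2^2 ,
$$

so $\|D^\dagger\|_\rho\le\|D\|_\rho+\|Q\kappa P\|_2$. Decomposing $\kappa=\kappa Q+P\kappa P+Q\kappa P$ gives

$$
\|\Gamma(\kappa)-\operatorname{Tr}P\kappa\|_\rho\le\|\kappa\|_2+3[\![\kappa]\!]. \tag{A2}
$$

**Decay of the sea.** For $r=|x-y|\ge1$,

$$
|P(x,y)|\lesssim\min\{r^{-1},a^{-1}r^{-2}\}. \tag{A3}
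$$

Indeed, up to signs and a factor $\frac12$, these entries are Fourier coefficients of

$$
\frac{\sin\phi}{\sqrt{\sin^2\phi+a^2\mu_i^2}}\qquad\text{and}\qquad\frac{a\mu_i}{\sqrt{\sin^2\phi+a^2\mu_i^2}} .
$$

The first derivatives of these functions have $L^1$ norm $O(1)$, and the second derivatives have $L^1$ norm $O(1/a)$. Integrating by parts once or twice gives (A3).

Let $\zeta=\zeta_{n,j}$ with $n<N$. Then

$$
\|[P,\zeta]\delta_y\|^2=\sum_x|P(x,y)|^2|\zeta(x)-\zeta(y)|^2 .
$$

This is $\lesssim2^{-n}$ when $y$ is within $2^n$ sites of the support of $\zeta$. At a larger distance $r$ it is $\lesssim2^n\min\{r^{-1},a^{-1}r^{-2}\}^2$. Summing over $y$, we obtain

$$
s:=\|Q\zeta P\|_2^2\lesssim1,\qquad\eta:=[\![\,[P,\zeta]\,]\!]\lesssim(\bar\nu\ell_n)^{1/2}\lambda_n .
$$

**Lower bound at one scale.** We use an uncertainty inequality of the type in Ref. [21]. Take $B=B_{n,j}$ and $D=\Gamma(P\zeta Q)$. Since $P\zeta Q=P[P,\zeta]=P[P,\zeta]Q$, the bounds above give

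$$
\|D\|_\rho\le\eta,\qquad\|D^\dagger\|_\rho\le s^{1/2}+\eta .
$$

Moreover,

$$
\rho([D,B])=s+\operatorname{Tr}\big([P\zeta Q,\zeta](\gamma-P)\big).
$$

As $0\le\zeta\le\frac12$, the last term is at most $\eta$ in modulus by (A1). The Cauchy–Schwarz inequality now gives

$$
s-\eta\le\|B\|_\rho\,\big(s^{1/2}+2\eta\big).
$$

Either $\|B\|_\rho^2\ge s$, or this implies $\|B\|_\rho^2\ge s-2\eta-4\eta s^{1/2}$. In both cases, after averaging over $j$,

$$
b_n\ge s_n-C(\bar\nu\ell_n)^{1/2}\lambda_n .
$$

**Summation.** The errors sum to $O(\bar\nu^{1/2})$. Hence

$$
0\le e_n=e_0-\sum_{m<n}b_m\le\mathcal V+\sum_{n\le m<N}s_m+C\bar\nu^{1/2}.
$$

With $s_m\lesssim1$, this is the first claim of the lemma.

At $n=N$, the same inequality and (4) give $\mathcal V\ge-C(1+\mathcal K_\mu^{1/4})$. Therefore $\mathcal K_\mu+\frac{g^2}2\mathcal V\ge\frac12\mathcal K_\mu-C$, and the second claim follows. ∎

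## Appendix B: Ground states and the proof of Lemma 2

We construct a spin-$S$ trial state with $\mathcal F_i+\bar w\lesssim1$. A minimizer then obeys the same inequality, and (6) gives $\mathcal F_i\lesssim1$.

**The free sea with Gauss's law.** By (A3), $[P,\theta_j]$ is Hilbert–Schmidt. We use the following standard result [22]. In the irreducible Fock representation built on $P$, a bounded self-adjoint $\theta$ with $[P,\theta]$ Hilbert–Schmidt has a self-adjoint normal-ordered second quantization ${:}\Gamma(\theta){:}$. This operator implements $e^{is\theta}$ and has vacuum variance $\|Q\theta P\|_2^2$.

For $\theta=\theta_0$ and $s=2\pi$, the implemented automorphism is the identity. The implementer is therefore a scalar, so the spectrum of ${:}\Gamma(\theta_0){:}$ lies in a coset of $\mathbb Z$. Define $E_0={:}\Gamma(\theta_0){:}+c$, with $c\in[0,1)$ chosen to give the required coset. Define the other $E_j$ by Gauss's law. The sea is half filled, so its vacuum gives a periodic state with $\rho(E_j)=O(1)$ and $\mathcal K_i=0$.

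The mean of $B_{n,j}$ vanishes for $n\ge1$, and it is $O(1)$ for $n=0$. Thus $\mathcal V=e_N+O(1)$. The operator $\bar E_{N,j}$ corresponds to a ramp of width $2^N\asymp1/a$. By (A3), its variance is

$$
\lesssim\sum_{r\ge1}\min\{r^{-2},a^{-2}r^{-4}\}\,\min\{ar^2,r\}\lesssim1 .
$$

So this state has $\mathcal F_i\lesssim1$, $e_0\lesssim\lambda$ and $|\bar w|\lesssim1$. This completes the proof for $S=\infty$.

**Restriction to spin $S$.** Eliminate the matter by Gauss's law, as in Ref. [5], and set $z_j=E_j+q\,\mathbb 1_{j\text{ even}}$. The allowed configurations are those with $z_j-z_{j-1}\in\{0,(-1)^j\}$. Up to a constant, the mass term becomes $2\mu_i\sum_j(-1)^jE_j$. On allowed states, the expectation of the hopping term is that of a one-link operator that shifts $E_j$ by $\pm1$.

Choose $Z\in S+\mathbb Z$ within $1$ of $S/2$. On every link apply the channel that leaves the subspace $|z_j|\le Z$ untouched, and otherwise measures $z_j$ and resets it to the nearer of $\pm Z$. This clipping preserves the allowed increments. For small $a$, it produces a periodic state with $|E_j|\le S$.

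Moving a link value by $d$ in this way lowers its electric energy by at least $g^2a(Z-|q|)d$. It raises the mass term by at most $2|\mu_i|d$. By (1), $aS\to\infty$, so the net change is not positive for small $a$.

The hopping expectation on a link changes by

$$
\lesssim a^{-1}\operatorname{Prob}(|z_j|\ge Z)\lesssim\frac{1+e_0}{aS^2}.
$$

Per unit length this is $\lesssim\lambda/(aS)^2\le1$. The clipped state therefore still has $\mathcal F_i+\bar w\lesssim1$. ∎
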